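\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, enumerate}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\fk}{\mathsf{P}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\tv}{d_{\textup{TV}}}
\newcommand{\dk}{d_{\textup{K}}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\numberwithin{equation}{section}

\begin{document}
\title[The RFIM free energy under general boundary conditions]{Normal and non-normal fluctuations of the free energy of the random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
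\keywords{Random field Ising model, central limit theorem, free energy, boundary condition}
\subjclass[2020]{82B44, 60K35, 60F05}

\begin{abstract}
Chatterjee proved a central limit theorem for the free energy of the random field Ising model with plus or minus boundary condition, and asked whether it holds under arbitrary boundary conditions in dimensions $d\ge3$. We show that it does at and above the critical temperature of the pure Ising model. At every lower temperature, including zero, it fails for weak Gaussian fields under all but an exponentially small fraction of the boundary conditions on a cube. For Gaussian fields of any strength, the central limit theorem holds if and only if the magnetization is self-averaging. We also obtain rates of convergence in all dimensions $d\ge 2$, and reduce the hypotheses of Chatterjee's theorems to finiteness of the variance.
\end{abstract}

\maketitle

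\section{Introduction}
Fix a finite nonempty set $\Lambda\subseteq\zz^d$, with outer vertex boundary $\partial\Lambda$. A boundary condition $\gamma\in[-1,1]^{\partial\Lambda}$ and a field $\phi\in\rr^\Lambda$ give each $\sigma\in\{-1,1\}^\Lambda$ the energy
\[
H_{\gamma,\phi}(\sigma):=-\sum_{\substack{\{x,y\}\subseteq\Lambda,\\ x\sim y}}\sigma_x\sigma_y-\sum_{\substack{x\in\Lambda,\,y\in\partial\Lambda,\\ x\sim y}}\sigma_x\gamma_y-\sum_{x\in\Lambda}\phi_x\sigma_x .
\]
The choices $\gamma\equiv1$, $-1$ and $0$ are the plus, minus and free boundary conditions. At inverse temperature $\beta\in(0,\infty)$, the free energy is
\[
F:=-\frac1\beta\log\sum_\sigma e^{-\beta H_{\gamma,\phi}(\sigma)},
\]
and at $\beta=\infty$ it is $\min_\sigma H_{\gamma,\phi}(\sigma)$. We write $\avg{\cdot}$ for the Gibbs average, which at $\beta=\infty$ is the uniform average over ground states, and put
\[
m_x:=\avg{\sigma_x},\qquad M:=\frac1{|\Lambda|}\sum_{x\in\Lambda}m_x .
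\]
In the random field Ising model (RFIM) the $\phi_x$ are i.i.d., and $\ee$, $\pp$ and $\var$ refer to their law. Boundary conditions never depend on the field. We let $Q_L:=[-L,L]^d\cap\zz^d$, and denote by $\beta_c$ the critical inverse temperature of the Ising model in zero field.

The model goes back to Imry and Ma \cite{im75}. It has no ordered phase when $d\le2$, by the theorem of Aizenman and Wehr \cite{aw90}. When $d\ge3$ and the field is weak, order was established by Imbrie \cite{imbrie85} at zero temperature and by Bricmont and Kupiainen \cite{bk88} at low temperature. Ding and Zhuang \cite{dz24} found a Peierls argument for these results, and Ding, Liu and Xia \cite{dlx24} extended them to all $\beta>\beta_c$.

Wehr and Aizenman \cite{wa90} showed that $\var(F)$ has the order of $|\Lambda|$ and asked for a central limit theorem (CLT). Chatterjee \cite{cha19} proved one for the plus and minus boundary conditions in every dimension, and for all boundary conditions when $d\le2$. He assumed that the field has a finite moment generating function if $\beta<\infty$, and that it is a continuously distributed Lipschitz function of a normal variable if $\beta=\infty$. He singled out arbitrary boundary conditions in $d\ge3$ as the main remaining problem, and also asked for a formula for the limiting variance and for a rate of convergence in $d\ge3$. I know of no later progress on these questions.

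Our first theorem contains both theorems of \cite{cha19}. It also covers \emph{mixed} boundary conditions, in which $\gamma\in\{-1,1\}^{\partial\Lambda}$ is summed over along with $\sigma$ and has an additional nonrandom energy $\kappa(\gamma)\in(-\infty,\infty]$, with $\kappa\not\equiv\infty$. A mixed boundary condition is \emph{wired} if $\kappa$ is finite only at the two constant configurations.

\begin{thm}\label{general}
Let $d\ge1$ and $\beta\in(0,\infty]$, and let the field have finite nonzero variance. There is a centered normal vector $(G_+,G_-)$ with $\var(G_\pm)>0$, whose law depends only on $d$, $\beta$ and the field distribution, such that the following hold whenever $|\partial\Lambda_n|=o(|\Lambda_n|)$.
\begin{enumerate}[\upshape(a)]
\item If $F_n^\pm$ are the plus and minus free energies on $\Lambda_n$, then
\[
|\Lambda_n|^{-1/2}\bigl(F_n^+-\ee F_n^+,\ F_n^--\ee F_n^-\bigr)\to(G_+,G_-)
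\]
in law, and the covariance matrices converge.
\item If $G_+=G_-$ a.s., then the free energies $F_n$ under any sequence of boundary conditions, mixed or not, satisfy $\var(F_n-F_n^+)=o(|\Lambda_n|)$. Hence they obey the same CLT as $F_n^+$.
\item Otherwise, there are wired boundary conditions for which $|\Lambda_n|^{-1/2}(F_n-\ee F_n)$ converges in law to $\min(G_+,G_-)-\ee\min(G_+,G_-)$, which is not normal.
\item We have $G_+=G_-$ a.s.\ if $d\le2$ or $\beta\le\beta_c$. For $\beta<\infty$, we have $G_+=G_-$ a.s.\ if and only if the infinite volume Gibbs state is a.s.\ unique.
\end{enumerate}
\end{thm}

The covariance matrix is given by formula \eqref{covform} below. The moment assumption cannot be weakened, since $F+\sum_x|\phi_x|$ is bounded for each $\Lambda$. The field may have atoms, even at zero temperature.

From here on we return to fixed boundary conditions, which are the subject of Chatterjee's question. Let
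\[
W:=\frac{F-\ee F}{\sqrt{\var(F)}},
\]
and let $\dk(W)$ and $\tv(W)$ be the Kolmogorov and total variation distances between the law of $W$ and the standard normal law. For Gaussian fields, a single quantity decides whether these distances are small.

\begin{thm}\label{criterion}
Let $d\ge1$ and $\beta\in(0,\infty]$, and let the field be $\mathcal N(\mu,\ep^2)$ with $\ep>0$. There are $c,C>0$, depending only on $d$, $\beta$, $\mu$ and $\ep$, such that for every $\Lambda$ and every $\gamma\in[-1,1]^{\partial\Lambda}$,
\[
c\,\var(M)^4\le\dk(W)\le\tv(W)\le C\,\var(M)^{1/2}.
\]
Moreover, $\ee W^3\le-\var(M)^3/32$. In particular, along any sequence of domains and boundary conditions, $W$ is asymptotically standard normal if and only if $\var(M)\to0$.
\end{thm}

The main result is that at every $\beta>\beta_c$, for weak disorder, the CLT is false for almost every boundary condition.

\begin{thm}\label{failure}
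Let $d\ge3$ and $\beta\in(\beta_c,\infty]$. There is $\ep_0>0$ such that the following holds if the field is $\mathcal N(0,\ep^2)$ with $0<\ep\le\ep_0$. There is $c>0$ such that, for $\Lambda=Q_L$ with $L$ large enough,
\[
\dk(W)\ge c\quad\text{and}\quad \ee W^3\le-c
\]
for all but a fraction $e^{-cL}$ of the boundary conditions $\gamma\in\{-1,1\}^{\partial\Lambda}$. The same bounds hold for the free boundary condition.
\end{thm}

The tails of $W$ are uniformly sub-Gaussian (see Section \ref{critproof}), so no other centering or scaling gives a normal limit either. Theorems \ref{general} and \ref{failure} together identify the threshold. \emph{In $d\ge3$, the CLT holds for all boundary conditions and all nondegenerate fields of finite variance if and only if $\beta\le\beta_c$.}

Theorem \ref{criterion} also yields rates of convergence.

\begin{cor}\label{rates}
Let $d\ge2$ and let the field be $\mathcal N(\mu,\ep^2)$ with $\ep>0$.
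\begin{enumerate}[\upshape(a)]
\item If $\beta<\beta_c$, then $\tv(W)\le C|\Lambda|^{-1/2}$, with $C$ independent of $\Lambda$ and $\gamma$.
\item Fix any $\beta\in(0,\infty]$ and $\ep$, and let $\Lambda=Q_L$. Then $\sup_\gamma\tv(W)\to0$ as $L\to\infty$ for all but countably many $\mu$, and $\sup_\gamma\tv(W)=O(L^{-1/2})$ for almost every $\mu$.
\end{enumerate}
\end{cor}

Theorem \ref{general} is proved by combining the monotonicity argument of \cite{cha19} with a martingale approximation of the kind used in \cite{aw90, kl96, penrose01}. Theorem \ref{criterion} rests on the FKG inequality and on a lower bound for the third moment of a convex function of normal variables. The proof of Theorem \ref{failure} uses the field-flipping map of \cite{dz24} and the multiscale estimate of \cite{chalker83, ffs84}. The idea of combining these with Pisztora's coarse graining is from \cite{dlx24}. That paper treats the plus and minus boundary conditions, and we prove here a version that is uniform over all boundary conditions. The mechanism behind the failure, a competition between two phases whose free energies differ by order $|\Lambda|^{1/2}$, is familiar from mean-field models; see for example \cite{lmprr14}. Random boundary conditions for the pure Ising model are studied in \cite{ens05}.

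Some questions are not settled here. The limit law in Theorem \ref{failure} should be the one in Theorem \ref{general}(c), but I have not proved this. Theorems \ref{criterion} and \ref{failure} are limited to Gaussian fields. I do not know whether every point of non-uniqueness admits a fixed, rather than wired, boundary condition that violates the CLT. Lastly, Corollary \ref{rates} gives no rate for the plus boundary condition when $\mu=0$ and $\beta\ge\beta_c$.

\section{Technique}
Let $Z$ and $Z'$ be independent standard normal vectors in $\rr^n$, and let $Z^t:=\sqrt t Z+\sqrt{1-t}Z'$. Call $f:\rr^n\to\rr$ \emph{regular} if it is smooth and its derivatives of every positive order are bounded. We start from the following bound, in the form given in \cite[Lemma 2.5]{cha19}.

\begin{lmm}[\cite{cha09}]\label{stein}
Let $f$ be regular, $s^2:=\var f(Z)>0$, and
\[
T:=\int_0^1\nabla f(Z)\cdot\nabla f(Z^t)\,\frac{dt}{2\sqrt t}.
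\]
Then $\ee T=s^2$ and $\tv\bigl((f(Z)-\ee f(Z))/s\bigr)\le2\sqrt{\var(T)}/s^2$.
\end{lmm}

In \cite{cha19}, $\var(T)$ is controlled by approximating $\partial_if$ with local functions. We use positive association instead, in the spirit of Newman \cite{newman80}.

\begin{lmm}\label{assoc}
In the setting of Lemma \ref{stein}, suppose that $|\partial_if|\le1$ and $\partial_i\partial_jf\ge0$ for all $i$ and $j$. Let $M:=n^{-1}\sum_i\partial_if$ and $e:=n^{-1/2}(1,\ldots,1)$. Then
\[
\var(T)\le4n^2\,\var M(Z)\quad\text{and}\quad\var M(Z)\le2\,\ee\,\partial_eM(Z).
\]
\end{lmm}
\begin{proof}
Fix $t$, and let $X:=nM(Z)+nM(Z^t)$ and $Y:=\nabla f(Z)\cdot\nabla f(Z^t)$. The functions $a+b\pm ab$ are increasing in both variables on $[-1,1]^2$. Therefore $X+Y$ and $X-Y$ are increasing functions of $(Z,Z')$, and Harris's inequality gives $\cov(X+Y,X-Y)\ge0$. Thus $\var(Y)\le\var(X)\le4n^2\var M(Z)$. The first claim follows, because $dt/(2\sqrt t)$ is a probability measure on $[0,1]$.

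Next, $\partial_iM=n^{-1/2}\partial_e\partial_if\ge0$. Integration by parts in $Z'$ gives
\[
\ee\bigl(\partial_iM(Z^t)\mid Z\bigr)=\frac{\ee\bigl((e\cdot Z')\,\partial_if(Z^t)\mid Z\bigr)}{\sqrt{n(1-t)}}\le\frac1{\sqrt{n(1-t)}}.
\]
Applying the identity $\ee T=s^2$ to $M$ in place of $f$, we get
\[
\var M(Z)\le\int_0^1\frac{dt}{2\sqrt{t(1-t)}}\;\ee\,\partial_eM(Z)=\frac\pi2\,\ee\,\partial_eM(Z).\qedhere
\]
\end{proof}

A convex function of $Z$ has a nonnegative third central moment, and it is normally distributed only if it is affine; see \cite{panchenko05, chen23, fmp25}. We need a quantitative statement that does not involve the dimension.

\begin{lmm}\label{third}
Let $f:\rr^n\to\rr$ be convex and Lipschitz, let $e$ be a unit vector, and let $\chi:=\ee\bigl[((e\cdot Z)^2-1)f(Z)\bigr]$. Then
\[
\ee\bigl(f(Z)-\ee f(Z)\bigr)^3\ge\chi^3/4.
\]
\end{lmm}
\begin{proof}
By mollification we may assume that $f$ is regular, and we may take $\ee f(Z)=0$. Write $Z=B_1$ for a standard Brownian motion $B$, and let $A:=\nabla^2f(B_1)$. Then $A$ is positive semidefinite and $\chi=\ee(e\cdot Ae)\ge0$. Let $f_t$, $v_t$ and $A_t$ be the conditional expectations of $f(B_1)$, $\nabla f(B_1)$ and $A$ given $(B_s)_{s\le t}$. They are smooth functions of $B_t$, with $df_t=v_t\cdot dB_t$ and $\nabla v_t=A_t$.

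It\^o's formula gives $\ee f_1^3=3\int_0^1\ee(f_t|v_t|^2)\,dt$. The gradient of $|v_t|^2$ with respect to $B_t$ is $2A_tv_t$. So the Clark--Ocone formula and the It\^o isometry give
\[
\ee(f_t|v_t|^2)=2\int_0^t\ee(v_s\cdot A_tv_t)\,ds=2\int_0^t\ee(v_s\cdot Av_t)\,ds.
\]
With $V:=\int_0^1v_t\,dt$, we have shown that
\begin{equation}\label{skew}
\ee f_1^3=3\,\ee(V\cdot AV).
\end{equation}

Now let $\zeta:=\sqrt3\int_0^1(1-2t)\,e\cdot dB_t$. This variable is standard normal and $\ee(\zeta B_t)=\sqrt3\,t(1-t)e$. In particular it is independent of $B_1$. Gaussian integration by parts gives
\[
\ee(\zeta\,v_t\cdot Ae)=\sqrt3\,t(1-t)\,\ee(A_te\cdot Ae)=\sqrt3\,t(1-t)\,\ee|A_te|^2\ge\sqrt3\,t(1-t)\chi^2 .
\]
Integrate over $t$, and apply the Cauchy--Schwarz inequality for the form $(X,Y)\mapsto\ee(X\cdot AY)$. This gives
\[
\frac{\chi^4}{12}\le\bigl(\ee(V\cdot A\zeta e)\bigr)^2\le\ee(V\cdot AV)\,\ee(\zeta^2e\cdot Ae)=\ee(V\cdot AV)\,\chi .
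\]
Together with \eqref{skew}, this proves the lemma.
\end{proof}

We will also use three standard facts about the Ising model. The first is the FKG inequality. It implies that $\avg{\sigma_x;\sigma_y}:=\avg{\sigma_x\sigma_y}-m_xm_y\ge0$, and that $m_x$ is increasing in $\phi$ and $\gamma$.

The second is the inequality of Ding, Song and Sun \cite[Theorem 1.1]{dss23}. Consider a ferromagnetic Ising model on a finite graph with an arbitrary field, and switch the spins imposed on some set of vertices from all minus to all plus. The resulting change in $\avg{\sigma_x}$ is at most what it would be in zero field.

The third is the Edwards--Sokal coupling \cite{grimmett06}. For $\beta<\infty$, let $\fk$ be the free random-cluster measure on the edges of $\Lambda$, with $q=2$ and $p=1-e^{-2\beta}$. Under $\fk$, each edge is open with probability at least $\tanh\beta$ given all the other edges. Absorb the boundary condition into the field by putting $h_x:=\phi_x+\sum_{y\in\partial\Lambda,\,y\sim x}\gamma_y$, and let
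\[
w_h(\omega):=\prod_{\text{clusters }\mathcal C\text{ of }\omega}\cosh\bigl(\beta h(\mathcal C)\bigr),\qquad h(\mathcal C):=\sum_{x\in\mathcal C}h_x .
\]
Then $e^{-\beta F}$ is the expectation $\fk(w_h)$ times a constant that does not depend on $h$. Let $\fk_h$ be the probability measure proportional to $w_h\fk$. One obtains the Gibbs measure by sampling $\omega$ from $\fk_h$ and giving the clusters independent spins with means $\tanh(\beta h(\mathcal C))$.

\section{Proof of Theorem \ref{general}}
Throughout this section, $c$ and $C$ are positive constants determined by $d$, $\beta$ and the field distribution. Let $\psi(t):=\beta^{-1}\log\cosh(\beta t)$, or $\psi(t):=|t|$ if $\beta=\infty$. Under any boundary condition, summing over $\sigma_x$ last shows that
\begin{equation}\label{cavity}
F=a_x-\psi(\phi_x+b_x),
\end{equation}
where $a_x$ and $b_x$ do not depend on $\phi_x$, and $|b_x|\le2d$. For $\beta<\infty$ we have $m_x=\tanh(\beta(\phi_x+b_x))$.

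Let $b^\pm_{x,k}$ be the value of $b_x$ for the domain $x+Q_k$ with plus or minus boundary condition. By FKG and the Markov property, $b^+_{x,k}$ decreases to a limit $b^+_x$, and $b^-_{x,k}$ increases to a limit $b_x^-\le b_x^+$. For the same reason, if $x+Q_k\subseteq\Lambda$, then
\begin{equation}\label{sandwich}
b^-_{x,k}\le b_x\le b^+_{x,k}
\end{equation}
for every boundary condition, mixed or not. In addition $b_x\ge b_x^+$ under the plus boundary condition, and $b_x\le b^-_x$ under the minus one. These monotonicity properties extend to $\beta=\infty$, since $b_x$ converges as $\beta\to\infty$ in each finite domain.

Let $\phi'$ be an independent copy of $\phi$. Order $\zz^d$ lexicographically, and let $\mf_x$ be generated by the $\phi_y$ with $y\le x$. If $b$ is a bounded function of $(\phi_y)_{y\ne x}$, define
\[
D_x(b):=\ee\bigl(\psi(\phi_x'+b)-\psi(\phi_x+b)\mid\mf_x\bigr).
\]
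This has conditional mean zero given $(\phi_y)_{y<x}$. By \eqref{cavity}, the martingale decomposition of $F$ is $F-\ee F=\sum_{x\in\Lambda}D_x(b_x)$. Let $D_x^\pm:=D_x(b_x^\pm)$, and let $(G_+,G_-)$ be centered normal with
\begin{equation}\label{covform}
\ee(G_\alpha G_{\alpha'})=\ee(D_0^\alpha D_0^{\alpha'}),\qquad\alpha,\alpha'\in\{+,-\}.
\end{equation}
The random function
\[
\theta_x(b):=\int_{\phi_x\wedge\phi_x'}^{\phi_x\vee\phi_x'}\psi'(t+b)\,dt
\]
is nondecreasing and $2$-Lipschitz. Since martingale differences are orthogonal,
\begin{equation}\label{approx}
\ee\Bigl(F-\ee F-\sum_{x\in\Lambda}D^+_x\Bigr)^2\le\sum_{x\in\Lambda}\ee\bigl(\theta_x(b_x)-\theta_x(b_x^+)\bigr)^2 .
\end{equation}

\begin{proof}[Proof of \textup{(a)}]
All but $Ck^d|\partial\Lambda|$ sites $x\in\Lambda$ have $x+Q_k\subseteq\Lambda$. So under the plus boundary condition, the right side of \eqref{approx} is at most
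\[
4|\Lambda|\,\ee(b^+_{0,k}-b_0^+)^2+Ck^d|\partial\Lambda|.
\]
Letting $n\to\infty$ and then $k\to\infty$, we see that $F_n^+-\ee F_n^+$ differs from $\sum_{x\in\Lambda_n}D_x^+$ by $o(|\Lambda_n|^{1/2})$ in $L^2$. The same holds with minus in place of plus, and this gives the convergence of covariances.

Let $X_x$ be a fixed linear combination of $D_x^+$ and $D_x^-$. This is a stationary ergodic field with finite variance. The mean ergodic theorem gives $|\Lambda_n|^{-1}\sum_{x\in\Lambda_n}X_x^2\to\ee X_0^2$ in $L^1$, and $\ee\max_{x\in\Lambda_n}X_x^2=o(|\Lambda_n|)$ because $X_0^2$ is integrable. These are the hypotheses of McLeish's martingale CLT \cite{mcleish74}, which yields the convergence in law.

It remains to show that $\var(G_\pm)>0$. Let $A$ be a cube of even side, and let $F_A$ be its free energy under the free boundary condition. Choose $s\ne s'$ in the support of the field with $|s|\le|s'|$. Since $F_A$ is an even function of the field, we may suppose that $-s'\le s<s'$. Tile $A$ by dominoes. Let $\phi^1\equiv s'$, and let $\phi^2$ take the values $s$ and $s'$ on the two sites of each domino.

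If a cluster $\mathcal C$ contains $j$ open dominoes, then $|\phi^2(\mathcal C)|\le\phi^1(\mathcal C)-j(s'-s)$. Since $\cosh(a+b)\ge\cosh a\cosh b$ for $a,b\ge0$, each open domino reduces $w_{\phi^2}/w_{\phi^1}$ by at least a factor $\cosh(\beta(s'-s))$. The weight $w_{\phi^1}$ is increasing in $\omega$, so under $\fk_{\phi^1}$ each edge is still open with conditional probability at least $\tanh\beta$. Hence
\[
F_A(\phi^2)-F_A(\phi^1)\ge-\frac{|A|}{2\beta}\log\Bigl(1-\tanh\beta+\frac{\tanh\beta}{\cosh(\beta(s'-s))}\Bigr).
\]
The coefficient of $|A|$ is positive, and it tends to $\frac12\min\{2,s'-s\}$ as $\beta\to\infty$. So for every $\beta\in(0,\infty]$ we can fix $A$ such that the left side exceeds $3|\partial A|$.

If $A\subseteq\Lambda$, then $\ee(F\mid(\phi_x)_{x\in A})-F_A$ lies within $|\partial A|$ of a constant. By continuity of $F_A$, the variance of this conditional expectation is at least some $c>0$ that does not depend on $\Lambda$. For large $n$, the set $\Lambda_n$ contains $c|\Lambda_n|$ disjoint translates of $A$. The corresponding centered conditional expectations are orthogonal projections of $F_n^\pm$ onto mutually orthogonal subspaces. Thus $\var(F_n^\pm)\ge c|\Lambda_n|$.
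\end{proof}

\begin{proof}[Proof of \textup{(b)}]
The function $g(s):=\ee\bigl(\psi(s+b_0^+)-\psi(s+b_0^-)\bigr)$ is nondecreasing, and
\begin{align*}
\ee(D_0^+-D_0^-\mid\phi_0)&=\ee g(\phi_0)-g(\phi_0),\\
\ee\bigl(\theta_0(b_0^+)-\theta_0(b_0^-)\bigr)&=\ee|g(\phi_0)-g(\phi_0')|.
\end{align*}
If $G_+=G_-$, then $D_0^+=D_0^-$. So $g(\phi_0)$ is a.s.\ constant, and hence
\begin{equation}\label{thetaeq}
\theta_0(b_0^+)=\theta_0(b_0^-)\quad\text{a.s.}
\end{equation}
By \eqref{sandwich}, for any boundary condition the right side of \eqref{approx} is at most
\[
|\Lambda|\,\ee\bigl(\theta_0(b_{0,k}^+)-\theta_0(b_{0,k}^-)\bigr)^2+Ck^d|\partial\Lambda|.
\]
By \eqref{thetaeq}, the expectation tends to zero as $k\to\infty$. This proves (b).
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Let $\kappa$ equal $-\ee F_n^+$ and $-\ee F_n^-$ at the two constant configurations. Then $F_n$ is within $\beta^{-1}\log2$ of $\min\{F_n^+-\ee F_n^+,F_n^--\ee F_n^-\}$, and the convergence follows from (a). We can write $-\min(G_+,G_-)=\ell(Z)+\lambda|e\cdot Z|$, where $Z$ is standard normal in $\rr^2$, $\ell$ is linear, $|e|=1$ and $\lambda>0$. This function has $\chi>0$ in Lemma \ref{third}, so the limit has a nonzero third moment.
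\end{proof}

\begin{proof}[Proof of \textup{(d)}]
For $d\le2$ we argue as in \cite{aw90}. On cubes, $|F^+-F^-|\le2|\partial\Lambda|\le C|\Lambda|^{1/2}$. So the centered normal variable $G_+-G_-$ is bounded, and must vanish.

Now let $\beta<\infty$. Then $\theta_0$ is strictly increasing on the event $\{\phi_0\ne\phi_0'\}$, which is independent of $b_0^\pm$. By \eqref{thetaeq} and \eqref{covform}, $G_+=G_-$ if and only if $b_0^+=b_0^-$ a.s. This says that the plus and minus states have the same magnetizations, which by FKG is equivalent to uniqueness. If $d\ge3$ and $\beta\le\beta_c$, the pure model has no spontaneous magnetization (see \cite{ads15} for $\beta=\beta_c$). The Ding--Song--Sun inequality then gives $b_0^+=b_0^-$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{critproof}
Here $c$ and $C$ may depend on $d$, $\beta$, $\mu$ and $\ep$, but not on $\Lambda$ or $\gamma$. Let $n:=|\Lambda|$, write $\phi_x=\mu+\ep Z_x$, and regard $f:=-F/\ep$ as a function of $Z$. It is convex, with $\partial_xf=m_x$ almost everywhere. So it is $\sqrt n$-Lipschitz, and $s^2:=\var f(Z)\le n$.

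For a lower bound on $s^2$, use \eqref{cavity} and integration by parts to get
\[
\ee\bigl[(Z_x^2-1)f(Z)\bigr]\ge\min_{|b|\le2d}\ee\bigl[Z_x\psi'(\mu+\ep Z_x+b)\bigr]>0 .
\]
Bessel's inequality for the orthogonal family $(Z_x^2-1)_{x\in\Lambda}$ now gives $s^2\ge cn$. By Gaussian concentration, it follows that
\begin{equation}\label{tail}
\pp(|W|\ge t)\le2e^{-ct^2}\quad\text{for all }t\ge0.
\end{equation}

Let $e:=n^{-1/2}(1,\ldots,1)$ and $\chi:=n^{-1/2}\,\ee\bigl[((e\cdot Z)^2-1)f(Z)\bigr]$. If $\beta<\infty$, then $f$ is regular and $\partial_x\partial_yf=\beta\ep\avg{\sigma_x;\sigma_y}\ge0$. Moreover,
\begin{equation}\label{thermal}
\chi=\ee\,\partial_eM=\frac{\beta\ep}{n^{3/2}}\sum_{x,y\in\Lambda}\ee\avg{\sigma_x;\sigma_y},\qquad\chi=\ee[(e\cdot Z)M]\le1 .
\end{equation}
Lemmas \ref{stein} and \ref{assoc} give
\begin{equation}\label{twobounds}
\tv(W)\le\frac{4n\sqrt{\var(M)}}{s^2},\qquad\var(M)\le2\chi .
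\end{equation}
As $\beta\to\infty$ with $\Lambda$ fixed, $F$ converges uniformly and $M$ converges boundedly to their zero temperature values. Total variation distance is lower semicontinuous under weak convergence, so \eqref{twobounds} holds at $\beta=\infty$ too. Since $s^2\ge cn$, the upper bound in the theorem follows.

Next, apply Lemma \ref{third} to $f/\sqrt n$. Since $s^2\le n$, we get
\[
-\ee W^3\ge\chi^3/4\ge\var(M)^3/32 .
\]
Let $\Phi$ be the standard normal distribution function. By \eqref{tail},
\[
|\pp(W\le t)-\Phi(t)|\le\min\{\dk(W),Ce^{-ct^2}\}\le C\dk(W)^{3/4}e^{-ct^2/4}.
\]
Integrating against $3t^2\,dt$ gives $|\ee W^3|\le C\dk(W)^{3/4}$. Hence $\dk(W)\ge c\,\var(M)^4$, and Theorem \ref{criterion} is proved.

\begin{proof}[Proof of Corollary \ref{rates}]
(a) Let $m_{x,k}$ be the Gibbs average of $\sigma_x$ given that all spins in $\Lambda\setminus(x+Q_k)$ are plus. It depends only on the field in $x+Q_k$. Regard $\gamma$ as part of the field. By the Ding--Song--Sun and Griffiths inequalities, $|m_x-m_{x,k}|$ is at most twice the magnetization at the origin of the pure model on $Q_k$ with plus boundary condition. This is at most $Ce^{-ck}$ for $\beta<\beta_c$, by \cite{abf87}. So $\cov(m_x,m_y)\le Ce^{-c|x-y|}$, which gives $\var(M)\le C/|\Lambda|$.

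(b) The random function $p_L(\mu):=-F/|Q_L|$ is convex in $\mu$, and $M$ is a subgradient. Tiling a large cube by translates of $Q_L$ shows that $|\ee p_L-p|\le C/L$ for a nonrandom convex function $p$, uniformly in $\mu$ and $\gamma$. Also $\var(p_L(\mu))\le\ep^2/|Q_L|\le\ep^2/L^2$. For $t>0$, the magnetization $M$ lies between the left and right difference quotients of $p_L$ with step $t$. Therefore
\[
\sqrt{\var(M)}\le\frac{p(\mu+t)+p(\mu-t)-2p(\mu)}t+\frac C{Lt}.
\]
Take $t=L^{-1/2}$. The first term is $o(1)$ wherever $p$ is differentiable, which excludes only countably many $\mu$. It is $O(t)$ wherever $p$ is twice differentiable, which is almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{failure}}
In this section $d\ge3$, $\Lambda=Q_L$ and $\phi_x=\ep Z_x$. Unnumbered constants $c$ and $C$ depend only on $d$. The main step is the following dichotomy, which holds for every boundary condition.

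\begin{prop}\label{order}
Let $\beta\in(\beta_c,\infty]$. If $\ep>0$ is small enough, there are $c_1>0$ and $L_0$ such that for all $L\ge L_0$ and $\gamma\in[-1,1]^{\partial\Lambda}$,
\[
\var(M)+\frac1{|\Lambda|}\sum_{x\in\Lambda}(\ee m_x)^2\ge c_1 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{failure}, given Proposition \ref{order}]
Consider the vector $\mathbf m(\gamma):=(\ee m_x)_{x\in\Lambda}$. By symmetry it is an odd function of $\gamma$, and so it vanishes for the free boundary condition. Integration by parts gives $\ee m_x=-\ep^{-1}\ee(Z_xF)$. Flipping one boundary spin changes $F$ by at most $2$. By Bessel's inequality for the orthonormal family $(Z_x)$, it therefore moves $\mathbf m(\gamma)$ by at most $2/\ep$ in Euclidean norm.

Choose $\gamma$ uniformly from $\{-1,1\}^{\partial\Lambda}$. Then $\mathbf m(\gamma)$ has mean zero, and by the Efron--Stein inequality the mean of $|\mathbf m(\gamma)|^2$ is at most $|\partial\Lambda|/\ep^2$. By the bounded differences inequality, $|\mathbf m(\gamma)|$ exceeds $|\partial\Lambda|^{1/2}/\ep+t$ with probability at most $\exp(-\ep^2t^2/(2|\partial\Lambda|))$. Take $t=\frac12(c_1|\Lambda|)^{1/2}$. For large $L$ we get $|\mathbf m(\gamma)|^2\le c_1|\Lambda|/2$, except with probability $\exp(-c\,c_1\ep^2L)$.

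For all these $\gamma$, and for the free boundary condition, Proposition \ref{order} gives $\var(M)\ge c_1/2$. Theorem \ref{criterion} completes the proof.
\end{proof}

To prove Proposition \ref{order}, we show that every boundary condition produces local order on a small macroscopic scale. We begin with the coarse graining. All distances and diameters below are in the $\ell^\infty$ norm.

Fix an integer $k\ge1$. For $u\in\zz^d$, let
\[
K_u:=(ku+\{0,\ldots,k-1\}^d)\cap\Lambda,\qquad B_u:=ku+Q_k,\qquad B'_u:=ku+Q_{2k}.
\]
We call $u$ an \emph{index}. For a set $A$ of indices, let $[A]:=\bigcup_{u\in A}K_u$, and let $\phi^A$ be the field $\phi$ with its sign reversed on $[A]$. Two indices are \emph{adjacent} if their distance is one, and connectivity of sets of indices refers to this relation. The set $I:=\{u:K_u\ne\emptyset\}$ is a box. The \emph{wall} is
\[
\mw:=\{u\in I:B_u'\not\subseteq\Lambda\}.
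\]
It is connected, contains the boundary layer of $I$, and has at most $CL^{d-1}$ elements. Note that $h=\phi$ outside $[\mw]$.

Wall indices are never called good. For $u\in I\setminus\mw$, the definition depends on which of two cases we are in.

\emph{Case A: $\beta\in(\beta_c,\infty)$ is fixed and $k$ is large.} Call $u$ \emph{good} if the restriction of $\omega$ to $B_u$ has a cluster that touches all faces of $B_u$ and contains every open path in $B_u$ of diameter at least $k$. This is the \emph{crossing cluster} of $u$. By the theorems of Pisztora \cite{pisztora96} and Bodineau \cite{bodineau05}, in the form stated in \cite[Section 3.1]{dgr20} and \cite[Section 2.3]{dlx24}, there is $c(\beta,d)>0$ such that, with $\tau:=c(\beta,d)k$,
\begin{equation}\label{bad}
\fk\bigl(u\text{ is not good}\mid\text{the edges not contained in }B_u'\bigr)\le e^{-\tau}.
\end{equation}

\emph{Case B: $\beta\in[\beta_0,\infty)$ with $\beta_0$ large, and $k=1$.} Call $u$ \emph{good} if all edges of $B_u$ are open, and call $B_u$ its crossing cluster. Since $1-\tanh\beta\le2e^{-2\beta}$, the bound \eqref{bad} holds with $\tau:=\beta$.

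In Case B all our choices will be independent of $\beta$. Letting $\beta\to\infty$ for fixed $L$ will then give Proposition \ref{order} at zero temperature.

\begin{lmm}\label{glue}
Let $A$ be a connected set of indices, and suppose that all indices within distance one of $A$ are good. Then their crossing clusters are joined to each other by open paths in the union of their boxes $B_u$. Every open path of diameter $k$ that starts in $[A]$ lies in one of these crossing clusters.
\end{lmm}
\begin{proof}
If two good indices $u$ and $u'$ differ by a unit vector, the crossing cluster of $u$ contains a path of diameter at least $k$ in $B_u\cap B_{u'}$. So it meets the crossing cluster of $u'$. The indices within distance one of $A$ are connected by such unit steps, which proves the first claim. For the second, observe that a set of diameter $k$ that meets $K_v$ is contained in $B_u$ for some $u\in v+\{0,1\}^d$.
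\end{proof}

Consider the set of indices in $I$ that are within distance $4$ of an index of $I$ that is not good. Its connected components will be called \emph{contours}. One contour, denoted by $U_0$, contains the wall.

Let $U\subseteq I$ be connected and let $V$ be a component of $I\setminus U$. The \emph{rim} of $V$ is the set of its elements that are adjacent to $U$. The rim is connected. Indeed, $V$ and $I\setminus V$ are both connected, so the edges between them form a minimal cutset. The cycle space of $I$ is generated by triangles, so any two edges of this cutset are linked by a chain of its edges in which consecutive members share a triangle; see \cite{timar13}. If $U$ is a contour, then the rims meet no contour.

Let $\mathcal S(U)$ be the family of all unions of those components of $I\setminus U$ that do not meet the wall. Let $a:=81^{-d}$.

\begin{lmm}\label{peierls}
Let $U\subseteq I$ be a connected set that either contains the wall or is disjoint from it. For every $\phi$ and $\gamma$,
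\begin{align*}
\log\fk_h(U\text{ is a contour})&\le C|U|-\tau\bigl(a|U|-|U\cap\mw|\bigr)+2\beta\sum_{x\in[U]}|h_x|\\
&\qquad+\beta\max_{S\in\mathcal S(U)}\bigl(F(\phi)-F(\phi^S)\bigr).
\end{align*}
\end{lmm}
\begin{proof}
If $U$ is a contour, it contains at least $9^{-d}|U|$ indices that are not good, each at distance at least $5$ from $I\setminus U$. Among those outside the wall, we can select a set $J$ with mutual distances at least $5$ and $|J|\ge a|U|-|U\cap\mw|$. There are at most $2^{|U|}$ possible sets $J$, so we may fix one.

Let $\mathcal J$ be the event that no index of $J$ is good. Let $\mathcal G$ be the event that all indices within distance one of the rims of the components of $I\setminus U$ are good. It suffices to bound $\fk_h(\mathcal J\cap\mathcal G)$. The boxes $B'_u$, $u\in J$, are pairwise disjoint and lie in $[U]$. Let $\omega^0$ be obtained from $\omega$ by closing all edges in these boxes. The boxes that determine $\mathcal G$ do not meet them, so $\mathcal G$ depends only on $\omega^0$. By \eqref{bad},
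\begin{equation}\label{gain}
\fk(\mathcal J\mid\omega^0)\le e^{-\tau|J|}.
\end{equation}

Let $V_1,\ldots,V_r$ be the components of $I\setminus U$, and note that $r\le3^d|U|$. Call a cluster of $\omega^0$ \emph{special} if it meets $B'_u$ for some $u\in J$, or if it meets two of the sets $[V_i]$. A special cluster that meets $[V_i]$ contains a path that leaves $[V_i]$ from a cell of the rim and then travels a distance at least $k$. So by Lemma \ref{glue}, on the event $\mathcal G$ each $[V_i]$ meets at most one special cluster.

Let $h'$ equal $h$ outside $[U]$ and zero on $[U]$. For $s\in\{-1,1\}^r$, let $sh'$ be obtained by multiplying $h'$ by $s_i$ on each $[V_i]$. Define
\[
\Pi(\omega^0):=\prod_{\mathcal C\text{ special}}e^{\beta|h'(\mathcal C)|}\prod_{\mathcal C\text{ not special}}\cosh(\beta h'(\mathcal C)).
\]
Passing from $\omega^0$ to $\omega$ can only merge special clusters, so $w_{h'}(\omega)\le\Pi$.

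On $\mathcal G$, choose $s$ as follows. If a special cluster $\mathcal C$ meets $[V_i]$, let $s_i$ be the sign of $h'(\mathcal C)$, where zero counts as positive. Otherwise let $s_i=1$. Then $(sh')(\mathcal C)=|h'(\mathcal C)|$ for every special cluster, and at most $r$ of these numbers are nonzero. Every other cluster meets at most one $[V_i]$, so its factor is unchanged. Since $\cosh t\ge e^t/2$, we get $w_{sh'}(\omega)\ge2^{-r}\Pi$, no matter how the special clusters merge. Combining these bounds with \eqref{gain},
\[
\fk(w_{h'}1_{\mathcal J\cap\mathcal G})\le e^{-\tau|J|}\,\fk(\Pi\,1_{\mathcal G})\le e^{-\tau|J|}\,4^r\max_s\fk(w_{sh'}).
\]

If $U$ is disjoint from the wall, then the wall lies in a single $V_i$. Since $w_{sh'}=w_{-sh'}$, we may take $s_i=1$ in the maximum. In either case, the union $S$ of the $V_i$ with $s_i=-1$ belongs to $\mathcal S(U)$. Outside $[U]$, the field $sh'$ agrees with the total field $h^S$ built from $\phi^S$ and $\gamma$.

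Deleting or restoring the field on $[U]$ changes each weight by a factor of at most $\exp(\beta\sum_{x\in[U]}|h_x|)$. We do this twice, to pass from $h$ to $h'$ and from $sh'$ to $h^S$. Dividing by $\fk(w_h)$ and using
\[
\fk(w_{h^S})/\fk(w_h)=e^{\beta(F(\phi)-F(\phi^S))}
\]
completes the proof.
\end{proof}

The next lemma controls the field terms. Its proof follows \cite{ffs84} and \cite{dz24}; we give it because our sets $S$ need not be connected. For $u\in I$, let $\mathcal U_j(u)$ be the family of connected subsets of $I$ of size $j$ that come within distance $j$ of $u$. The usual count of lattice animals gives $|\mathcal U_j(u)|\le e^{Cj}$.

\begin{lmm}\label{disorder}
Fix $k$ and $\delta>0$. Let $\mathcal E(u)$ be the event that
\[
\sum_{x\in[U]}|\phi_x|\le\delta j\quad\text{and}\quad F(\phi)-F(\phi^S)\le\delta j
\]
for all $j\ge1$, $U\in\mathcal U_j(u)$ and $S\in\mathcal S(U)$. Then $\pp(\mathcal E(u))\to1$ as $\ep\to0$, uniformly in $u$, $L$, $\gamma$ and $\beta$.
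\end{lmm}
\begin{proof}
For a given $U$, the first inequality fails with probability at most $e^{-\delta j/\ep}(\ee e^{|Z_0|})^{k^dj}$. A union bound takes care of it.

For any finite $S,S'\subseteq\zz^d$, condition on the field outside $[S\triangle S']$. Then $F(\phi^S)-F(\phi^{S'})$ is an odd function of the remaining $Z_x$, with Lipschitz constant at most $2\ep(k^d|S\triangle S'|)^{1/2}$. Gaussian concentration gives
\begin{equation}\label{incr}
\pp\bigl(|F(\phi^S)-F(\phi^{S'})|>t\bigr)\le2\exp\Bigl(-\frac{t^2}{8\ep^2k^d|S\triangle S'|}\Bigr).
\end{equation}

Now take $U\in\mathcal U_j(u)$ and $S\in\mathcal S(U)$. Every nearest-neighbor edge of $\zz^d$ leaving $S$ ends in $U$, so there are at most $2dj$ such edges. Let $S_i$ be the union of the dyadic cubes of side $2^i$ that have more than half of their points in $S$. Thus $S_0=S$.

We use the isoperimetric inequality in a box $T$ whose sides lie between $2^i$ and $2^{i+1}$. It says that $\min\{|T\cap S|,|T\setminus S|\}$ is at most $C2^i$ times the number of edges in $T$ that leave $S$. Applied to single dyadic cubes, it gives $|S\triangle S_i|\le C2^ij$, and hence $|S_i\triangle S_{i+1}|\le C2^ij$.

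Call two dyadic cubes of side $2^i$ a \emph{boundary pair} if they share a face and exactly one of them lies in $S_i$. The union of a boundary pair contains at least $c2^{i(d-1)}$ edges leaving $S$, and in particular it meets $U$. So the number of boundary pairs is at most
\[
n_{i,j}:=C_1\,j\,2^{-i(d-1)},
\]
where $C_1\ge1$ depends only on $d$. The boundary pairs determine the finite set $S_i$. In particular, $S_i$ is empty if $n_{i,j}<1$.

Suppose that $n:=\lfloor n_{i,j}\rfloor\ge1$. Encode each boundary pair by a point of $U$ in one of its cubes, together with the direction to the other cube. There is a walk from $u$, with at most $3j$ steps, that visits all of $U$. List the chosen points in the order of their first visits, with repetitions if necessary to get $n$ entries. Starting from $u$, the increments of this list have total $\ell^1$ length at most $3dj$. So, as $U$ and $S$ vary, the number of possible sets $S_i$ is at most
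\[
1+(2d)^n\,2^{dn}\binom{3dj+dn}{dn}\le e^{C(i+1)n_{i,j}}.
\]
The same bound, with a larger $C$, holds for the number of pairs $(S_i,S_{i+1})$.

Let $t_{i,j}:=c\,\delta j\,(i+1)^{1/2}2^{-i(d-2)/2}$. Since $d\ge3$, we can choose $c$ so that $\sum_it_{i,j}\le\delta j$. By \eqref{incr}, the probability that some possible pair has $|F(\phi^{S_i})-F(\phi^{S_{i+1}})|>t_{i,j}$ is at most $2e^{-\lambda(i+1)n_{i,j}}$, where $\lambda:=c\delta^2\ep^{-2}k^{-d}-C$. For $\lambda\ge1$, the sum of these bounds over all $i$ and $j$ with $n_{i,j}\ge1$ is at most
\[
C\sum_{i\ge0}2^{i(d-1)}e^{-\lambda(i+1)},
\]
which tends to zero as $\ep\to0$. Outside these events, telescoping over $i$ gives $|F(\phi)-F(\phi^S)|\le\delta j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
Let $\delta:=a\tau/(12\beta)$, which in Case B does not depend on $\beta$. Suppose that $\tau$ is large. On the event $\mathcal E(u)$, Lemma \ref{peierls} gives
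\begin{align*}
\fk_h(\text{some }U\in\mathcal U_j(u)\text{ is a contour other than }U_0)&\le e^{-a\tau j/2},\\
\fk_h(U_0\in\mathcal U_j(u))&\le e^{-a\tau j/2+C(\tau+\beta)L^{d-1}}.
\end{align*}
Say that $u$ is \emph{enclosed} if some contour $U\ne U_0$ contains $u$ or separates it from the wall in $I$. Such a $U$ meets both rays from $u$ parallel to the first axis, so $U\in\mathcal U_{|U|}(u)$. Apply the first bound to $u$, and the second to a wall index. For a constant $C_2$ depending only on $d$ and $\beta/\tau$, we obtain
\begin{equation}\label{rare}
\ee\,\fk_h(u\text{ is enclosed})\le\rho,\qquad\ee\,\fk_h\bigl(|U_0|>C_2L^{d-1}\bigr)\le\rho,
\end{equation}
where
\[
\rho:=\max_{v\in I}\pp(\mathcal E(v)^c)+\sum_{j\ge1}e^{-a\tau j/4}.
\]
Let $\rho_0:=(3k)^{-2d}/100$. We make the last sum smaller than $\rho_0/2$ by taking $k$ large in Case A, and $\beta_0$ large in Case B. Lemma \ref{disorder} then gives $\rho\le\rho_0$ for all small $\ep$.

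Let $N:=\lfloor L/(4k)\rfloor$ and $\eta\in(0,1)$. Independently of everything else, choose $u$ uniformly from $Q_N$ and $z$ uniformly from $Q_{\lfloor\eta N\rfloor}$, and let $v:=u+z$. Join $u$ to $v$ by the translate of a fixed shortest path from $0$ to $z$ in $Q_{\lfloor\eta N\rfloor}$. Given $z$ and $U_0$ with $|U_0|\le C_2L^{d-1}$, this path meets $U_0$ with probability at most $(\eta N+1)C_2L^{d-1}/N^d$. We fix $\eta$ so small that this is at most $\rho_0$ for large $L$.

Let $\mathcal A$ be the event that the path avoids $U_0$ and that neither $u$ nor $v$ is enclosed. By \eqref{rare}, $\mathcal A$ fails with probability at most $4\rho_0$ under the joint law of $(\phi,\omega,u,v)$.

Suppose that $\mathcal A$ occurs and that the path meets a contour $U$. Both $u$ and $v$ lie in the component $V$ of $I\setminus U$ that contains the wall. So the points just before the first visit to $U$ and just after the last visit lie in the rim of $V$, and we can reroute the path through this rim. After finitely many such steps, we have a path from $u$ to $v$ that meets no contour. All indices within distance $4$ of it are good. Apply Lemma \ref{glue} to the set of indices within distance one of this path. It shows that one cluster $\mathcal C$ of $\omega$ meets both $B_u$ and $B_v$, and that every other cluster meeting $B_u$ or $B_v$ is contained in $B'_u\cup B'_v$, where $h=\phi$.

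Let $Y_u:=\sum_{x\in B_u}\sigma_x$, so that $|Y_u|\le(3k)^d$. Given $\omega$, the mean of $\sigma_x\sigma_y$ is $1$ if $x$ and $y$ are in the same cluster. Otherwise it is a product of two hyperbolic tangents, at least one of which belongs to a cluster other than $\mathcal C$. Hence in Case A, on $\mathcal A$,
\[
\avg{Y_uY_v\mid\omega}\ge1-(3k)^{2d}\beta\sum_{x\in B_u'\cup B'_v}|\phi_x|.
\]
The subtracted term has mean at most $1/4$ if $\ep$ is small enough. In Case B we have $B_u\cup B_v\subseteq\mathcal C$ on $\mathcal A$, and the bound holds without this term. In both cases, the average of $\ee\avg{Y_uY_v}$ over $(u,v)$ is at least
\[
1-\tfrac14-2(3k)^{2d}\cdot4\rho_0\ge\tfrac12 .
\]

There are at least $c(\eta/k^2)^d|\Lambda|^2$ pairs $(u,v)$, and each pair of sites lies in at most $9^d$ of the sets $B_u\times B_v$. Also,
\[
\ee\avg{\sigma_x\sigma_y}\le\ee\avg{\sigma_x;\sigma_y}+\cov(m_x,m_y)+|\ee m_x|\,|\ee m_y|.
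\]
All three terms on the right are nonnegative, the first by FKG and the second by Harris's inequality. So we may enlarge their sum to all $x,y\in\Lambda$. Using \eqref{thermal} for the first term and the Cauchy--Schwarz inequality for the third, we arrive at
\[
c\Bigl(\frac\eta{k^2}\Bigr)^d\le\frac1{\beta\ep|\Lambda|^{1/2}}+\var(M)+\frac1{|\Lambda|}\sum_{x\in\Lambda}(\ee m_x)^2 .
\]
This proves the proposition for $\beta<\infty$. In Case B, the constant $\eta$ and the thresholds for $\ep$ and $L$ do not depend on $\beta\ge\beta_0$. Letting $\beta\to\infty$ therefore proves it for $\beta=\infty$.
\end{proof}

\end{document}
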